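\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,fullpage}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Supersymmetry on complex threefolds and\\ six-dimensional superconformal anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cassani and Martelli showed that the trace anomaly of a four-dimensional superconformal theory becomes topological on supersymmetric backgrounds, and raised the corresponding question in six dimensions. We answer it for all $(1,0)$ theories. In Euclidean signature, a nowhere vanishing supercharge that squares to zero requires a Hermitian threefold, and every Hermitian threefold admits one. On any such compact background, K\"ahler or not, the integrated trace anomaly is a combination of the three Chern numbers, whose coefficients we compute in terms of the central charges. In Lorentzian signature, the contraction of the anomaly with the supersymmetric null Killing vector is the derivative of a locally constructed covariant form. Using the known anomaly multiplet relations, the four- and six-dimensional Euclidean results become a single formula involving the derivative of the 't~Hooft anomaly polynomial.
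\end{abstract}

\section{Introduction}

The trace anomaly $\cA=\av{T^m_m}$ of a conformal field theory is a local expression in the background fields, whose coefficients are intrinsic data of the theory. In six dimensions it takes the form \cite{BPB,DS,BFT}
\begin{equation}\label{anomaly}
(4\pi)^3\cA=-a\,E+c_1I_1+c_2I_2+c_3I_3+\dots ,
\end{equation}
where $E$ is the Euler density and the $I_k$ are Weyl invariants, defined in appendix~\ref{curv} with the normalisations of \cite{BT}. For a $(1,0)$ superconformal theory the dots include, besides total derivatives, many terms containing the other bosonic fields of conformal supergravity: an $SU(2)$ connection $V$, an anti-self-dual three-form $T$ and a scalar $D$. These terms were constructed in \cite{BKNT,BNT}. We do not turn on flavour backgrounds.

In four dimensions, an $\mathcal N=1$ theory preserves a supercharge on any Hermitian surface \cite{KTZ,DFS}. Cassani and Martelli \cite{CM} showed that the trace anomaly is then a topological density, and that its $c$-term vanishes on Lorentzian supersymmetric backgrounds. On a compact complex surface with Chern classes $\ch_k$, their result integrates to\footnote{The orientation in \cite{CM} is opposite to the complex one, which we have taken into account in integrating their local identity. On K3, eq.~\eqref{four} gives $48(c-a)$, as required by Ricci-flatness.}
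\begin{equation}\label{four}
\int\!\sqrt g\,\cA=2(c-a)\int\ch_2-\frac{2c}{3}\int\ch_1^2 .
\end{equation}
They suggested looking for similar simplifications in six dimensions. Since then, the four-dimensional $\mathcal N=2$ Weyl-squared invariants have been evaluated by equivariant localization \cite{BGGS}. Six-dimensional supersymmetric backgrounds have been studied in \cite{SST,dM,KLRT}, and the holomorphic twist of conformal supergravity in \cite{HRSW}. However, the only general statement we know about the topological nature of \eqref{anomaly} concerns Ricci-flat metrics, for which it is proportional to $E$ up to a total derivative \cite{BT}.

In this paper we treat curved six-dimensional backgrounds with all the supergravity fields switched on. In Euclidean signature we consider a supercharge that squares to zero and whose spinor has no zeros. We show that such a supercharge exists precisely on Hermitian threefolds $M$. If $M$ is compact, with Chern numbers
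\begin{equation}
\nu=\int_M\ch_1^3 ,\qquad \tau=\int_M\ch_1\ch_2 ,\qquad \chi=\int_M\ch_3 ,
\end{equation}
then for every $(1,0)$ theory and every such background
\begin{equation}\label{main}
\boxed{\ \int_M\!\sqrt g\,\cA=\frac{16c_2-5c_1}{32}\,\nu+\frac{3(c_1-4c_2)}{8}\,\tau+\Big(\frac{c_1+4c_2}{4}-48a\Big)\chi\ }
\end{equation}
For a canonical choice of the auxiliary fields the identity also holds locally, in terms of Chern forms, up to the divergence of a covariant vector. In Lorentzian signature, supersymmetry gives a null conformal Killing vector $K$. In a Weyl frame where $K$ is Killing we find
\begin{equation}\label{lor}
\iota_K(\cA\,\vol)=\dd\mathcal B ,
\end{equation}
with $\mathcal B$ a covariant four-form built locally from the background fields and the Killing spinor.

The derivation does not use the explicit Lagrangians of \cite{BNT}. We first show that changes of the Hermitian metric are $Q$-exact, adapting the four-dimensional idea of \cite{CDFK}. Gelfand--Fuks cohomology, which enters the study of holomorphic $a$ and $c$ anomalies in \cite{Williams}, then implies that the anomaly is a Chern number. Its coefficients are fixed on scalar-flat K\"ahler manifolds and on a topologically twisted torus. The argument for \eqref{lor} is a version of the descent underlying equivariant localization in supergravity \cite{BGSloc,GKRT}.

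Section~\ref{backgrounds} describes the backgrounds and their deformations. Section~\ref{anomalies} derives \eqref{lor} and \eqref{main}. Section~\ref{hooft} relates the result to 't~Hooft anomalies and holography, and section~\ref{disc} lists open questions. The appendices contain spinor algebra, two lemmas on local functionals, and curvature identities.

\section{Supersymmetric backgrounds in six dimensions}\label{backgrounds}

The Weyl multiplet \cite{BSVP} has bosons $\Phi=(e_m^a,V_m^{ij},T_{abc},D)$ and fermions $\Psi=(\psi^i_m,\chi^i)$. We follow the conventions of \cite{CVP} and gauge away the dilatation connection $b_m$. Let $Q$ be the sum of an ordinary and a special supersymmetry, with commuting parameter fields $\epsilon^i$ and $\eta^i$. At $\Psi=0$,
\begin{align}
Q\psi^i_m&=\cD_m\epsilon^i+\tfrac1{24}\slashed T\gamma_m\epsilon^i+\gamma_m\eta^i ,\label{Qpsi}\\
Q\chi^i&=\tfrac14D\epsilon^i-\tfrac38\gamma^{mn}F^{ij}_{mn}\epsilon_j+\tfrac18(\nabla_m\slashed T)\gamma^m\epsilon^i+\tfrac12\slashed T\eta^i ,\label{Qchi}
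\end{align}
where $\slashed T=T_{abc}\gamma^{abc}$, $\cD$ is the spin and $SU(2)$ covariant derivative, and $F$ is the curvature of $V$. A bosonic background is supersymmetric if both expressions vanish.

We write $\delta_\Psi\Phi$ for the part of $Q\Phi$ linear in $\Psi$. All we need to know about it is\footnote{This follows from eqs.~(2.3), (2.4) and (2.8) of \cite{CVP}. It only matters that the coefficients are non-zero.}
\begin{equation}\label{Qbos}
\delta_\Psi e^a_m=\tfrac12\epsilon\gamma^a\psi_m ,\qquad
\delta_\Psi V^{ij}_m=\tfrac2{15}\epsilon^{(i}\gamma_m\chi^{j)}+\dots ,\qquad
\delta_\Psi T_{abc}=-\tfrac1{15}\epsilon\gamma_{abc}\chi+\dots ,
\end{equation}
where the dots are linear in $\psi$ and its derivatives. Suppressed $SU(2)$ indices are contracted with $\varepsilon_{ij}$.

The algebra closes off shell \cite{BSVP,BKNT}. The transformation $Q^2$ is the sum of:
\begin{itemize}
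\item a covariant translation along a non-zero multiple of $K^m=\epsilon\gamma^m\epsilon$, together with field-dependent transformations whose parameters are linear in $K$;
\item Weyl, Lorentz and R-symmetry transformations, with parameters proportional to $\epsilon\eta$, $\epsilon\gamma^{ab}\eta$ and $\Lambda^{ij}=\epsilon^{(i}\eta^{j)}$ respectively;
\item a special supersymmetry with parameter $k^m\gamma_m\epsilon^i$, where $k$ vanishes at $\Psi=0$. This arises from maintaining the gauge $b_m=0$.
\end{itemize}
These are algebraic identities in the fields and their derivatives, so they hold for complex fields and in either signature. In Euclidean signature we keep the metric real and let all other fields be complex.

By a \emph{superconformal invariant} we mean the integral $S$ of a covariant Lagrangian of dimension six, polynomial in the curvatures, $T$, $D$, the fermions and their derivatives, such that $S$ is invariant under Weyl transformations and both supersymmetries. Wess--Zumino consistency requires the integrated trace anomaly to be such an invariant, and this is the only property of $\cA$ that we use. Let $S_0$ be the bosonic part of $S$. The terms of $QS=0$ linear in $\Psi$ consist of $\delta_\Psi S_0$ and of terms containing \eqref{Qpsi} or \eqref{Qchi}. Hence on a supersymmetric background
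\begin{equation}\label{ward}
\delta_\Psi S_0=0\qquad\text{for all compactly supported }\Psi .
\end{equation}

One class of solutions will be used twice. If $\cD_m\epsilon^i=0$, squaring the Dirac operator gives $\gamma^{mn}F^{ij}_{mn}\epsilon_j\propto R\,\epsilon^i$. The background is then supersymmetric with
\begin{equation}\label{twist}
T=0 ,\qquad \eta=0 ,\qquad D=\text{const}\times R .
\end{equation}

\subsection{Nilpotent supercharges and Hermitian metrics}\label{herm}

We call a Euclidean supersymmetric background \emph{nilpotent} if $\epsilon$ has no zeros and $K=\Lambda=0$. The spinor facts (A1)--(A4) used below are listed in appendix~\ref{spinors}.

By (A1), $K=0$ means that $\epsilon^i=\zeta u^i$. Complete $u$ to a basis $(u,v)$ of doublets with $v$ orthogonal to $u$. The $v$-component of $Q\psi=0$ reads $B_m\zeta+\gamma_m\lambda'=0$, where $B_m$ and $\lambda'$ are the $v$-components of $\cD_mu$ and $\eta$. Multiplying by $\zeta\gamma_n$ and using (A2) gives $\lambda'=0$, and then $B=0$. Thus $\eta^i=\lambda u^i$ and the connection is triangular.

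Its remaining off-diagonal entry does not appear in the Killing spinor equations. It does not appear in $S_0$ either, because a constant diagonal R-symmetry transformation rescales it and fixes all the other bosonic fields. We set it to zero. Denoting the diagonal connection by $A$, we are left with
\begin{equation}\label{kse}
(\nabla_m-\ii A_m)\zeta+\tfrac1{24}\slashed T\gamma_m\zeta+\gamma_m\lambda=0 ,\qquad \zeta\lambda=0 .
\end{equation}
Since $\varepsilon_{ij}u^iu^j=0$, only the last item in the above list for $Q^2$ survives.

The equation $Q\chi^i=0$ imposes no further condition. Indeed, take any solution of \eqref{kse} and any $D$, and write $Q\chi^i=\mathcal E u^i$. As $Q\psi$ vanishes identically, \eqref{Qbos} and the algebra give, at $\Psi=0$,
\begin{equation}
0=Q^2V_m^{ij}=\tfrac2{15}\,u^iu^j\,\zeta\gamma_m\mathcal E .
\end{equation}
By (A1), $\mathcal E$ is proportional to $\zeta$. So exactly one choice of $D$ in \eqref{Qchi} makes it vanish.

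The vectors $X$ with $X\cdot\zeta=0$ form the bundle $T^{0,1}$ of an almost Hermitian structure $J$. For such an $X$, eq.~\eqref{kse} reads $\nabla_X\zeta=\ii A(X)\zeta-X\cdot\lambda$. Moreover $\zeta\gamma_n X\cdot\lambda=2X_n\,\zeta\lambda=0$, so by (A1) the spinor $\nabla_X\zeta$ is proportional to $\zeta$. Differentiating $Y\cdot\zeta=0$ then shows that $\nabla_XY\in T^{0,1}$ for all $X,Y\in T^{0,1}$. Hence $J$ is integrable.

Conversely, let $(M,J,g)$ be any Hermitian threefold with canonical bundle $\mathcal K$, and let $\zeta$ be the corresponding pure spinor, constant in unitary frames. Take the R-symmetry bundle to be $\mathcal K^{1/2}\oplus\mathcal K^{-1/2}$, so that $\zeta u^i$ is globally defined.\footnote{Only the adjoint bundle and the twisted spinor bundles enter the Weyl multiplet, so $M$ need not be spin.} The Bismut connection \cite{Bismut} preserves $g$ and $J$, and its torsion is a three-form $H$ of type $(2,1)+(1,2)$. Therefore
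\begin{equation}\label{bismut}
\nabla_m\zeta+\tfrac18H_{mab}\gamma^{ab}\zeta=\ii A_m\zeta
\end{equation}
for some connection $A$. Using $6H_{mab}\gamma^{ab}=\{\slashed H,\gamma_m\}$, this becomes the first equation in \eqref{kse} with
\begin{equation}\label{canonical}
T=\tfrac12H^- ,\qquad \lambda=\tfrac1{48}\slashed H\zeta ,
\end{equation}
where $H^-$ is the anti-self-dual part, which is the part acting on $\gamma_m\zeta$. The second equation holds because $\zeta\gamma^{abc}\zeta$ lies in $\Lambda^3T^{0,1}$ and $H^{0,3}=0$. We call the resulting background $\Phi(g)$. It is constructed locally from $g$ and $J$, and for K\"ahler metrics it reduces to \eqref{twist}.

Two solutions of the first equation in \eqref{kse}, with the same $g$ and $\zeta$, differ by a solution $(t,w,\mu)$ of
\begin{equation}\label{hom}
\tfrac1{24}\slashed t\,\gamma_m\zeta-\ii w_m\zeta+\gamma_m\mu=0 .
\end{equation}
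Multiply this by $\zeta\gamma_n$. The first term becomes symmetric in $m,n$ and the second drops out. The antisymmetric part is $\zeta\gamma_{nm}\mu=0$, so $\mu=0$ by (A2). The symmetric part then says that the quadratic form $\slashed t$ vanishes on the span of the $\gamma_m\zeta$. By (A3) and (A4), we conclude that
\begin{equation}\label{homsol}
\mu=0 ,\qquad t_{abc}=\zeta\gamma_{abc}\zeta'\ \text{ for a unique }\zeta' ,\qquad\text{and } w=0\text{ if }t=0 .
\end{equation}
In particular, a straight line in the variables $(T,A)$ joins any nilpotent background to $\Phi(g)$ through nilpotent backgrounds.

\subsection{Deformations are $Q$-exact}\label{exact}

We now show that $S_0$ is constant along any family of nilpotent backgrounds with fixed $J$. Call a first-order variation $\delta\Phi$ \emph{admissible} if $\delta V$ is diagonal and the linearised Killing spinor equations hold with $\delta\epsilon=0$ and some $\delta\eta^i=\delta\lambda\,u^i$.

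First, $\delta_\Psi\Phi$ is admissible whenever the doublet $\Psi$ points along $v$. The variation of $V$ is proportional to $u^{(i}v^{j)}$, which is diagonal. On a supersymmetric background, the part of $Q^2\Psi$ linear in $\Psi$ is the linearisation of \eqref{Qpsi}, \eqref{Qchi} in the direction $\delta_\Psi\Phi$. By the algebra this equals a special supersymmetry with parameter along $u$, which is cancelled by a choice of $\delta\lambda$.

Second, the tangent vector to a family is gauge-equivalent to an admissible variation with $\delta e$ valued in $T^{0,1}$. To see this, view $\delta g$ as an endomorphism $h$. It is symmetric and commutes with $J$, so $h=h'+h''$, where $h'$ and $h''$ act on $T^{1,0}$ and $T^{0,1}$ and are transposes of each other. We may choose frames so that $\delta e=\frac12he$ and $\delta\zeta=0$. Adding the complex Lorentz transformation $\frac12(h''-h')$ gives $\delta e=h''e$. This transformation only rescales $\zeta$, and a diagonal complex R-symmetry transformation restores $\delta\epsilon=0$.

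Third, every admissible variation with $\delta e$ valued in $T^{0,1}$ has the form $\delta_\Psi\Phi$. By (A4) and \eqref{Qbos}, we can subtract $\delta_\Psi\Phi$ with $\psi_m^i$ along $v$ so as to set $\delta e=0$. The remainder is admissible, so $(\delta T,\delta A,\delta\lambda)$ solves \eqref{hom}, and $\delta T=\zeta\gamma_{abc}\zeta'$. By \eqref{Qbos}, a second subtraction with $\psi=0$ and $\chi^i\propto\zeta'v^i$ sets $\delta T=0$. Now \eqref{homsol} gives $\delta A=\delta\lambda=0$, and the linearisation of \eqref{Qchi} gives $\delta D=0$. Nothing is left.

All these steps are local and preserve compact support. Combining them with \eqref{ward}, we obtain
\begin{equation}\label{stationary}
\delta S_0=0
\end{equation}
for every compactly supported variation within nilpotent backgrounds at fixed $J$.

\section{The anomaly on supersymmetric backgrounds}\label{anomalies}

\subsection{Lorentzian signature}\label{lorsec}

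Let $L$ be the Lagrangian six-form of a superconformal invariant and $L_0$ its bosonic part. For the moment take $\epsilon$ and $\eta$ arbitrary. The part of $QL$ linear in $\Psi$ integrates to zero. By the covariant Poincar\'e lemma of appendix~\ref{poincare} it equals $\dd\theta(\Psi)$, with $\theta$ covariant and linear in $\Psi$. Similarly, the variation of $L_0$ under a Weyl transformation with parameter $\sigma$ is $\dd\theta'(\sigma)$. Acting on $QL$ with $Q$ once more and setting $\Psi=0$, the algebra gives
\begin{equation}
\dd\big[\,\kappa\,\iota_KL_0+\theta'(\sigma)-\theta(Q\Psi)\big]=0 ,
\end{equation}
where $\kappa$ is a non-zero constant and $\sigma\propto\epsilon\eta$. The bracket is quadratic in $(\epsilon,\eta)$ and is closed for all values of these fields. After polarising, the same lemma shows that it is the derivative of a covariant four-form quadratic in $(\epsilon,\eta)$.

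On a supersymmetric background $Q\Psi=0$. Hence $Q^2g_{mn}=0$, which says that $K$ is conformal Killing with divergence proportional to $\sigma$. If $K$ is Killing, then $\sigma=0$ and we arrive at
\begin{equation}\label{descent}
\iota_KL_0=\dd\mathcal B .
\end{equation}
This proves \eqref{lor}. In Lorentzian signature $K$ is null and is non-zero wherever $\epsilon$ is, so near any such point a Weyl transformation makes it Killing.

Since $\mathcal B$ is covariant, it is globally defined. For instance, on $\mathbb R\times\Sigma$ with Killing vector $K=\partial_t$ and $\Sigma$ compact without boundary, the full anomaly per unit time vanishes:
\begin{equation}
\int_\Sigma\iota_K(\cA\,\vol)=0 .
\end{equation}

Eq.~\eqref{descent} is also valid in Euclidean signature, and we will need one consequence. On $\mathbb T^2\times M_4$, identify the R-symmetry bundle with a chiral spinor bundle of $M_4$, as in the Donaldson--Witten twist. There is then a parallel $\epsilon^i$, giving a background of type \eqref{twist} in which $K$ is a non-zero constant complex vector along $\mathbb T^2$. Choose a constant one-form $\vartheta$ with $\vartheta(K)=1$. Then $L_0=\vartheta\wedge\iota_KL_0=\vartheta\wedge\dd\mathcal B$, so for every metric on a compact $M_4$
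\begin{equation}\label{DW}
S_0(\mathbb T^2\times M_4)=0 .
\end{equation}

\subsection{Euclidean signature}

Evaluating $L_0$ on $\Phi(g)$ gives a six-form built locally from a Hermitian metric. By \eqref{stationary}, the first variation of its integral vanishes identically. Appendix~\ref{chern} shows that such a form is a universal polynomial in the Chern forms plus the derivative of a covariant five-form. Thus on compact manifolds
\begin{equation}\label{ks}
S_0=k_1\nu+k_2\tau+k_3\chi ,
\end{equation}
with constants $k_i$ independent of $M$. By \eqref{stationary} and the last remark of section~\ref{herm}, the same value is taken on every nilpotent background.

It remains to find the $k_i$, and for this backgrounds with $T=D=0$ will suffice. Write $\av f=(4\pi)^{-3}\int\sqrt g\,f$, and let the $SU(2)$ curvature act on doublets as $\frac\ii2\sigma^IF^I$. The purely metric terms in $S_0$ are those in \eqref{anomaly}. Gauge invariance excludes terms linear in $F$, and the Bianchi identities exclude parity-odd terms. Up to total derivatives and terms cubic in $F$, the quadratic terms are $(\cD^mF^I_{mn})^2$ and the three contractions of $F^IF^I$ with the scalar, Ricci and Weyl curvatures.

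Under $g\to e^{2\sigma}g$, the integral of the first of these varies by the integral of $\nabla_m\nabla_n\sigma\,(g^{mn}F^I_{pq}F^{Ipq}-4F^{Imp}F^{In}{}_p)$, while the Schouten tensor varies by $-\nabla_m\nabla_n\sigma$. No combination of the scalar and Ricci contractions is invariant by itself. This leaves the two known invariants (see e.g.\ \cite{BG,CDI})
\begin{equation}
\mathcal M=(\cD^mF^I_{mn})^2-R^{mn}F^I_{mp}F^{I\,p}_n+\tfrac15R\,F^I_{mn}F^{Imn} ,\qquad
\mathcal N=C^{mnpq}F^I_{mn}F^I_{pq} .
\end{equation}
Therefore, at $T=D=0$,
\begin{equation}\label{ansatz}
S_0=-48a\,\chi+\big\langle c_1I_1+c_2I_2+c_3I_3+y_1\mathcal M+y_2\,\mathcal N+y_3\,\varepsilon_{IJK}F^I_{mn}F^{Jnp}F^{K\,m}_p\big\rangle ,
\end{equation}
for some constants $y_i$. The last term will not contribute below.

\subsubsection*{The twisted torus}

We determine $y_1$ from \eqref{DW}. Take $M_4=\mathbb T^4$ with metric $\delta+sh$, where $h$ is transverse, traceless and non-constant, and work at order $s^2$. Both $R$ and $D$ are $O(s^2)$, so terms containing $D$ are either total derivatives or $O(s^3)$. Only $I_3$ and $\mathcal M$ contribute. Define
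\begin{equation}
G_1=\av{\nabla_mR_{np}\nabla^mR^{np}} ,\qquad G_2=\av{\nabla_mR_{npqr}\nabla^mR^{npqr}} .
\end{equation}
At this order, eqs.~\eqref{lich} and \eqref{I3} give $G_2=4G_1$ and $\av{I_3}=G_1-G_2=-3G_1$.

The gauge curvature is $F^I_{mn}=\pm\frac12\Sigma^I_{pq}R_{mn}{}^{pq}$, where the 't~Hooft symbols obey $\Sigma^I_{pq}\Sigma^I_{rs}=\delta_{pr}\delta_{qs}-\delta_{ps}\delta_{qr}\pm\epsilon_{pqrs}$. The $\epsilon$ term contributes a total derivative, because the linearised curvature two-forms are exact. Using the Bianchi identity for $F$,
\begin{equation}
\av{\mathcal M}=\tfrac12\av{\nabla_pF^I_{mn}\nabla^pF^{Imn}}=\tfrac14G_2=G_1 .
\end{equation}
Since $G_1>0$, eq.~\eqref{DW} forces
\begin{equation}\label{y1}
y_1=3c_3 .
\end{equation}

\subsubsection*{Scalar-flat K\"ahler manifolds}

On a scalar-flat K\"ahler threefold, $\Phi(g)$ has $T=D=0$, and the only non-zero $F^I$ is the Ricci form, up to a sign. Appendix~\ref{curv} shows that
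\begin{equation}\label{table}
\begin{aligned}
\av{I_1}&=-\tfrac7{128}\nu+\tfrac1{24}\tau+\tfrac14\chi+\tfrac5{16}G_1-\tfrac16G_2 ,&\qquad \av{\mathcal M}&=-\tfrac18\nu ,\\
\av{I_2}&=\tfrac{11}{32}\nu-\tfrac56\tau+\chi-\tfrac14G_1+\tfrac13G_2 ,& \av{\mathcal N}&=\tfrac18\nu+G_1 ,\\
\av{I_3}&=\tfrac98\nu-2\tau+3G_1-G_2 .
\end{aligned}
\end{equation}
We insert these in \eqref{ansatz} and compare with \eqref{ks}.

On $\mathbb T^2\times\mathrm{K3}$ the Chern numbers and $G_1$ vanish, whereas $G_2>0$ because a Ricci-flat metric with parallel curvature is flat. So the coefficient of $G_2$ in $S_0$ must vanish:
\begin{equation}\label{crel}
c_1-2c_2+6c_3=0 .
\end{equation}

Next take $\mathbb T^2\times N$, where $N$ is one of LeBrun's scalar-flat K\"ahler blow-ups of a ruled surface of genus at least two \cite{LeBrun}. The Ricci tensor of $N$ is not parallel. Otherwise $N$ would be Ricci-flat or locally a product of curves, whereas its $\ch_1^2$ and signature are both negative. Thus $G_1>0$, while the Chern numbers of the product vanish. So the coefficient of $G_1$ must vanish too:
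\begin{equation}\label{y2}
y_2=-\tfrac5{16}c_1+\tfrac14c_2-3c_3=\tfrac3{16}(c_1-4c_2) .
\end{equation}
The relation \eqref{crel}, and the proportionalities $y_1\propto c_3$ and $y_2\propto c_1-4c_2$, were obtained from superspace in \cite{CDI}. Their reappearance is a check of our method.

Finally, scalar-flat K\"ahler threefolds realise three linearly independent triples $(\nu,\tau,\chi)$. The Ricci-flat quintic has $(0,0,-200)$. If $\Sigma$ is a hyperbolic curve, then $\Sigma\times\mathbb{CP}^2$ and $\Sigma\times\mathbb{CP}^1\times\mathbb{CP}^1$ are scalar-flat for suitable radii, and have $\chi(\Sigma)(27,12,3)$ and $\chi(\Sigma)(24,12,4)$. We may therefore read off the universal constants from \eqref{table}:
\begin{equation}
\begin{aligned}
k_1&=-\tfrac7{128}c_1+\tfrac{11}{32}c_2+\tfrac98c_3-\tfrac18y_1+\tfrac18y_2=\tfrac1{32}(16c_2-5c_1) ,\\
k_2&=\tfrac1{24}c_1-\tfrac56c_2-2c_3=\tfrac38(c_1-4c_2) ,\\
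k_3&=\tfrac14c_1+c_2-48a .
\end{aligned}
\end{equation}
This completes the proof of \eqref{main} and of its local version.

\subsubsection*{Examples}

\begin{itemize}
\item The free hypermultiplet has $(a,c_1,c_2)=(-\frac{11}{34560},-\frac1{27},-\frac1{540})$, and the free $(1,0)$ tensor multiplet has $(-\frac{199}{34560},-\frac8{27},-\frac{11}{135})$ \cite{BT}. Their integrated anomalies are respectively
\begin{equation}\label{free}
\tfrac7{1440}\nu-\tfrac1{90}\tau+\tfrac1{240}\chi ,\qquad \tfrac1{180}\nu+\tfrac1{90}\tau+\tfrac{29}{240}\chi .
\end{equation}

\item The Hopf manifolds $S^1\times S^5$ and the Calabi--Eckmann manifolds $S^3\times S^3$ have no K\"ahler metric. Their Chern numbers vanish, so the integrated anomaly is zero for every Hermitian metric. Blowing up a point shifts $(\nu,\tau,\chi)$ by $(-8,0,2)$, which gives non-K\"ahler backgrounds where it is generically non-zero.

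\item The condition $\Lambda=0$ cannot be dropped. On the round $S^6$ with $V=T=D=0$, take $\zeta$ to be the chiral part of a Killing spinor defining the nearly K\"ahler structure. It has no zeros, and $\epsilon^i=\zeta u^i$ has $K=0$ but $\Lambda\neq0$. The integrated anomaly is $-96a$. With $(\nu,\tau,\chi)=(0,0,2)$, eq.~\eqref{main} would give an additional $\frac12(c_1+4c_2)$.
\end{itemize}

\section{'t Hooft anomalies and holography}\label{hooft}

The 't~Hooft anomaly polynomial of a $(1,0)$ theory is
\begin{equation}
\mathcal I_8=\tfrac1{24}\big(\alpha r^4-\beta r^2p_1+\gamma p_1^2+\delta p_2\big) ,
\end{equation}
where $\pm r$ are the Chern roots of the R-symmetry bundle and the $p_k$ are Pontryagin classes. The anomaly multiplet relations argued for in \cite{CDI0,YZ,CDI} read, in our normalisation,
\begin{equation}\label{multiplet}
\begin{gathered}
a=-\tfrac1{72}\big(\alpha-\beta+\gamma+\tfrac38\delta\big) ,\qquad
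c_1=-\tfrac19(12\alpha-14\beta+16\gamma+8\delta) ,\\
c_2=-\tfrac1{36}(12\alpha-10\beta+8\gamma+10\delta) .
\end{gathered}
\end{equation}
The results of this section rely on these relations, whereas \eqref{main} does not. Substituting them in \eqref{main} gives
\begin{equation}\label{thooft}
\int_M\!\sqrt g\,\cA=\frac1{24}\Big[\big(\alpha-\tfrac52\beta+4\gamma\big)\nu+(4\beta-8\gamma+2\delta)\,\tau-6\delta\,\chi\Big] .
\end{equation}

This expression has a simple structure. On a complex $n$-fold with Chern roots $x_j$, express the Pontryagin classes through the shifted roots $x_j+t$ and set $r=-\frac12\big(\ch_1+(n+1)t\big)$. For $n=3$, the derivatives at $t=0$ of $r^4$, $r^2p_1$, $p_1^2$ and $p_2$ integrate to $\nu$, $\frac52\nu-4\tau$, $4\nu-8\tau$ and $2\tau-6\chi$. Hence \eqref{thooft} is
\begin{equation}\label{uniform}
\int_M\!\sqrt g\,\cA=\int_M\frac{\dd}{\dd t}\,\mathcal I_{2n+2}\Big|_{t=0} .
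\end{equation}
For $n=2$ one has $\mathcal I_6=\frac16k_{RRR}\,r^3-\frac1{24}k_R\,rp_1$, with $k_{RRR}=\frac{16}9(5a-3c)$ and $k_R=16(a-c)$ \cite{AFGJ}. The right hand side of \eqref{uniform} is then exactly \eqref{four}. So one formula covers both dimensions. Related expressions are known for the rescaling of analytic torsion on K\"ahler manifolds \cite{BGS} and for the supersymmetric Casimir energy \cite{BBK}.

For the $(2,0)$ theory with Lie algebra $\mathfrak g$, of rank $r_{\mathfrak g}$, dimension $d_{\mathfrak g}$ and dual Coxeter number $h_{\mathfrak g}$, one has $(\alpha,\beta,\gamma,\delta)=(h_{\mathfrak g}d_{\mathfrak g}+r_{\mathfrak g},\frac12r_{\mathfrak g},\frac18r_{\mathfrak g},-\frac12r_{\mathfrak g})$ \cite{CDI}. The term in $\tau$ drops out and
\begin{equation}
\int_M\!\sqrt g\,\cA=\frac{4h_{\mathfrak g}d_{\mathfrak g}+r_{\mathfrak g}}{96}\,\nu+\frac{r_{\mathfrak g}}8\,\chi .
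\end{equation}
For $\mathfrak{su}(N)$ at large $N$ this tends to $\frac1{24}N^3\nu$. The integrated anomaly controls the logarithmic divergence of the dual on-shell action \cite{HS}. In two-derivative seven-dimensional supergravity with a nilpotent boundary, this divergence should therefore be absent exactly when $\int_M\ch_1^3=0$.

\section{Discussion}\label{disc}

We have shown that the topological nature of the trace anomaly found in \cite{CM} persists in six dimensions, on all Hermitian threefolds, and we have computed the resulting characteristic number. The argument applies to any superconformal invariant, and so it also evaluates the two conformal supergravity actions of \cite{BKNT,BNT} on these backgrounds. In Lorentzian signature we have proved the conservation statement \eqref{lor}. This is weaker than the pointwise vanishing of the $c$-term in four dimensions, and we have not determined whether some representative of the six-dimensional type~B anomalies vanishes pointwise.

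We have not treated Euclidean backgrounds in which $\epsilon$ has zeros, or in which $K$ vanishes only on a proper subset. In the latter case we expect \eqref{descent} to be the first step of a fixed point formula. It would also be natural to couple the theory to holomorphic flavour bundles, for which \eqref{uniform} suggests the answer. Finally, a direct derivation of \eqref{uniform} from the twisted theory, combined with \eqref{main}, would give a new proof of the relations \eqref{multiplet}.

\appendix

\section{Spinor algebra}\label{spinors}

The complexified spin group is $SL(4,\mathbb C)$. The spinors $\epsilon^i$, $\psi^i_m$, $\chi^i$ lie in $S_+\cong\mathbb C^4$, while $\eta^i$ lies in $S_-=S_+^*$. The gamma matrices are antisymmetric maps $S_\pm\to S_\mp$. For $0\neq\zeta\in S_+$ we use the following standard facts.
\begin{itemize}
\item[(A1)] The vector $\zeta\gamma^m\zeta'$ is the image of $\zeta\wedge\zeta'$ under the identification of $\Lambda^2S_+$ with complex vectors. It vanishes if and only if $\zeta'\propto\zeta$.
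\item[(A2)] The $\gamma_{mn}$ span the traceless matrices. Thus $\zeta\gamma_{mn}\mu=0$ makes $\zeta\otimes\mu$ a multiple of the identity, and by comparing ranks $\mu=0$.
\item[(A3)] The map $T\mapsto\slashed T$ identifies anti-self-dual three-forms with $\mathrm{Sym}^2S_+$. The form $\zeta\gamma_{abc}\zeta'$ corresponds to a non-zero multiple of the symmetric product of $\zeta$ and $\zeta'$. These products are exactly the quadratic forms on $S_-$ that vanish on the annihilator of $\zeta$.
\item[(A4)] The spinors $\gamma_m\zeta$ span the annihilator of $\zeta$ in $S_-$. The vectors $\zeta\gamma^m\zeta'$ span the maximal isotropic subspace $\{X:X\cdot\zeta=0\}$.
\end{itemize}

\section{Two lemmas on local functionals}

\subsection{The covariant Poincar\'e lemma}\label{poincare}

We recall a result of Wald \cite{Wald}. Let $\omega$ be a $q$-form in $d$ dimensions, linear in a field $f$ and finitely many of its derivatives, with coefficients built covariantly from other fields. If $q<d$, suppose that $\dd\omega=0$ for all $f$. If $q=d$, suppose that $\int\omega=0$ for all compactly supported $f$. Then $\omega$ is the derivative of a form of the same kind, and is zero if $q=0$.

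To prove this, expand $\omega$ in symmetrised covariant derivatives of $f$. Its leading symbol is a form-valued polynomial $\hat\omega(p)$, of degree $N$ in a covector $p$, obeying $p\wedge\hat\omega=0$. The operator $\partial=\sum_m\iota_m\,\partial/\partial p_m$ satisfies
\begin{equation}
\partial(p\wedge\hat\omega)+p\wedge\partial\hat\omega=(N+d-q)\,\hat\omega .
\end{equation}
If $N>0$, we can therefore lower $N$ by subtracting the derivative of the covariant form with symbol $\partial\hat\omega/(N+d-q)$. If $N=0$, then $\hat\omega=0$, by the same identity when $q<d$ and by the integral condition when $q=d$.

\subsection{Functionals independent of the Hermitian metric}\label{chern}

Call a form \emph{natural} if it depends smoothly on finitely many derivatives of a Hermitian metric on a complex $n$-fold, in a way that commutes with local biholomorphisms. Let $P(g)$ be a natural $2n$-form such that $\delta\int P=0$ for all compactly supported variations of $g$. We show that
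\begin{equation}\label{singer}
P(g)=\mathcal P(\ch_1,\dots,\ch_n)+\dd(\text{natural form}) ,
\end{equation}
where $\mathcal P$ is a polynomial in the Chern forms that does not depend on $M$. Statements of this type go back to Gilkey \cite{Gilkey}; see \cite{AH} for a K\"ahler version. The proof combines standard descent with the construction of characteristic classes in \cite{BH}.

Let $\mathcal J\to M$ be the bundle of jets of Hermitian metrics, and split its exterior derivative into horizontal and vertical parts, $\dd_H+\dd_V$. By the hypothesis and appendix~\ref{poincare}, $\dd_VP=-\dd_H\theta_1$ with $\theta_1$ natural and linear in $\delta g$. Then $\dd_V\theta_1$ is $\dd_H$-closed. Applying the lemma to one of its arguments and antisymmetrising gives $\dd_V\theta_1=-\dd_H\theta_2$. We continue in this way until the horizontal degree reaches zero, where the lemma gives $\dd_V\theta_{2n}=0$. Thus
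\begin{equation}
\Theta=P+\theta_1+\dots+\theta_{2n}
\end{equation}
is a closed natural form on $\mathcal J$. Its pull-back by the section $jg$ defined by a metric is $P(g)$.

Let $\mathcal F\to M$ be the bundle of jets of centred holomorphic charts. Each chart defines a flat metric, which gives a natural map $\varphi:\mathcal F/U(n)\to\mathcal J$ over $M$. The tangent spaces of $\mathcal F$ are canonically identified with the Lie algebra $W_n$ of formal holomorphic vector fields, and local biholomorphisms act transitively on charts. Hence the invariant form $\varphi^*\Theta$ has constant coefficients. In other words, it is a $U(n)$-basic cocycle of degree $2n$ in the complex $\mathcal C=C^*(W_n\oplus\overline W_n)$ of continuous cochains.

The Gelfand--Fuks theorem \cite[\S2.2]{Fuks} implies that $H^q(W_n)=0$ for $1\le q\le 2n$. By the K\"unneth formula the same holds for $\mathcal C$. Projection onto $\mathfrak u(n)$ is a connection in $\mathcal C$, so its basic cohomology equals its $U(n)$-equivariant cohomology \cite{GS}. In the spectral sequence $H^*(BU(n))\otimes H^*(\mathcal C)$ for the latter, only $H^*(BU(n))\otimes H^0(\mathcal C)$ is present in total degree at most $2n$. Therefore $\varphi^*\Theta$ is a polynomial $\mathcal P$ in the Chern forms of this connection, plus the derivative of a basic cochain.

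Finally, $g$ defines a natural section $s_g$ of $\mathcal F/U(n)$, by the conditions
\begin{equation}
g_{i\bar\jmath}(0)=\delta_{ij} ,\qquad \partial_{(k_1}\cdots\partial_{k_l}g_{i)\bar\jmath}(0)=0\quad(l\ge1) .
\end{equation}
These fix the chart order by order up to $U(n)$, since a coordinate change of degree $l+1$ shifts the $l$-th expression freely and leaves the earlier ones unchanged. The sections $\varphi\circ s_g$ and $jg$ of $\mathcal J$ are joined by a straight line. As $\Theta$ is closed, the homotopy formula shows that $P(g)-s_g^*\varphi^*\Theta$ is the derivative of a natural form. The pull-back by $s_g$ of the above connection is a natural unitary connection on $T^{1,0}$, and a Chern--Simons transgression replaces it by the Chern connection. This proves \eqref{singer}.

\section{Curvature identities}\label{curv}

Our sign convention is $R_{mnpq}=g_{mp}g_{nq}-g_{mq}g_{np}$ on the unit sphere. The Euler density $E=\epsilon_6\epsilon_6RRR$ is normalised so that $\av E=48\chi$. With $C$ the Weyl tensor, and up to a total derivative in $I_3$,
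\begin{equation}
\begin{gathered}
I_1=C_{mpqn}C^{prsq}C_r{}^{mn}{}_s ,\qquad I_2=C_{mn}{}^{pq}C_{pq}{}^{rs}C_{rs}{}^{mn} ,\\
I_3=C_{mpqr}\big(\delta^m_n\nabla^2+4R^m_n-\tfrac65R\,\delta^m_n\big)C^{npqr} .
\end{gathered}
\end{equation}
Let $Z_1$, $Z_2$ be the contractions $I_1$, $I_2$ with $C$ replaced by the Riemann tensor, and set
\begin{equation}
U=R_m^nR_n^pR_p^m ,\qquad X=R^{mpnq}R_{mn}R_{pq} ,\qquad Y=R^{mn}R_{mpqr}R_n{}^{pqr} .
\end{equation}
For $R=0$ we have $C_{mnpq}=R_{mnpq}-\frac14(R_{mp}g_{nq}+R_{nq}g_{mp}-R_{mq}g_{np}-R_{np}g_{mq})$. Substitution gives (compare the general expansions in \cite{HS,BFT})
\begin{equation}\label{alg}
\begin{gathered}
I_1=Z_1-\tfrac34Y+\tfrac98X+\tfrac7{16}U ,\qquad I_2=Z_2-3Y+\tfrac32X+\tfrac54U ,\\
E=32\,(2Z_1+Z_2-6Y+6X+4U) ,\qquad R^{mn}C_{mpqr}C_n{}^{pqr}=Y-X-\tfrac34U .
\end{gathered}
\end{equation}
Integration by parts and the Bianchi identities give, still for $R=0$,
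\begin{equation}\label{lich}
\av{\nabla_mR_{np}\nabla^nR^{mp}}=\av{X-U} ,\qquad G_2=4G_1-4\av{X-U}+\av{Z_2-4Z_1-2Y} ,
\end{equation}
the second being Lichnerowicz's formula. Since $\av{|\nabla C|^2}=G_2-G_1$, we also have
\begin{equation}\label{I3}
\av{I_3}=G_1-G_2+\av{4Y-4X-3U} .
\end{equation}

Now let the metric be K\"ahler as well, with Ricci form $\rho$. The identity $\nabla_kR_{i\bar\jmath}=\nabla_iR_{k\bar\jmath}$ implies $\nabla_mR_{np}\nabla^mR^{np}=2\nabla_mR_{np}\nabla^nR^{mp}$. Furthermore $\nabla^m\rho_{mn}=0$ and $R^{mnpq}\rho_{mn}\rho_{pq}=2X$. Hence, with $F=\pm\rho$,
\begin{equation}\label{kahler}
G_1=2\av{X-U} ,\qquad \mathcal M=-U ,\qquad \mathcal N=2X-U .
\end{equation}

View real $(1,1)$-forms as Hermitian matrices. As $\rho$ is traceless, any such form $\omega$ satisfies
\begin{equation}
\omega\wedge\omega\wedge\rho=2\big(\mathrm{tr}(\omega^2\rho)-\mathrm{tr}\,\omega\;\mathrm{tr}(\omega\rho)\big)\,\vol .
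\end{equation}
Applying this to $\rho$ and to the curvature two-forms $R^{ab}$ gives $\rho^3=U\,\vol$ and $R^{ab}\wedge R_{ab}\wedge\rho=(Y-2X)\,\vol$. With $\ch_1=\rho/2\pi$ and $\ch_1^2-2\ch_2=R^{ab}\wedge R_{ab}/8\pi^2$, we find
\begin{equation}\label{chernnos}
\nu=8\av U ,\qquad \nu-2\tau=4\av{Y-2X} .
\end{equation}
Eqs.~\eqref{lich}, \eqref{kahler}, \eqref{chernnos} and $\av E=48\chi$ are solved by
\begin{equation}
\begin{gathered}
\av U=\tfrac18\nu ,\qquad \av X=\tfrac18\nu+\tfrac12G_1 ,\qquad \av Y=\tfrac12(\nu-\tau)+G_1 ,\\
\av{Z_1}=\tfrac18\nu-\tfrac13\tau+\tfrac14\chi+\tfrac12G_1-\tfrac16G_2 ,\qquad
\av{Z_2}=\tfrac32\nu-\tfrac73\tau+\chi+2G_1+\tfrac13G_2 .
\end{gathered}
\end{equation}
Substituting in \eqref{alg}, \eqref{I3} and \eqref{kahler} yields \eqref{table}.

\end{document}
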